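\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tn}{\tilde n}

\begin{document}

\title{Steady state of a mobile impurity in a one-dimensional quantum gas at arbitrary coupling and temperature.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an impurity injected into a Tonks-Girardeau gas of particles of the same mass, for any repulsive contact coupling $\gamma$ and any temperature $T$. We prove that in the infinite gas the whole momentum distribution of the impurity converges as $t\to\infty$, with no time averaging and no appeal to the diagonal ensemble. The limit and its mean $p_\infty$ are found explicitly in terms of Fredholm determinants. The proof rests on an isometric embedding of the interacting system into free fermions coupled to a resonant level. At weak coupling the steady state depends singularly on temperature. Momentum is lost only above the threshold $p_*=[\kF^2+2T\ln(1/\gamma)]^{1/2}$, so the limits $T\to0$ and $\gamma\to0$ do not commute.
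\end{abstract}

\maketitle

{\em Introduction}.--- How much momentum a particle keeps after being launched into a quantum fluid is one of the simplest questions about relaxation in a closed system. In one dimension it can be put directly to ultracold gases \cite{Palzer,Meinert}, and a recent experiment has shown that an impurity injected into a strongly repulsive gas does not come to rest \cite{Horvath}.

In theory, incomplete relaxation was first seen in finite-size calculations, together with slow oscillations known as quantum flutter \cite{Mathy,Knap}. For slow impurities it follows from an energy argument \cite{Lychkovskiy}. Burovski, Cheianov, Gamayun and Lychkovskiy \cite{BCGL} calculated the infinite-time momentum $p_\infty$ for a Tonks-Girardeau (TG) host at $T=0$ and vanishing coupling $\gamma$. They showed that kinetic theory fails for equal masses, and obtained a closed formula for that case from the Bethe Ansatz. The corresponding momentum distribution was then found by summing ladder diagrams \cite{Gamayun14}.

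The equal-mass formula was later extended to arbitrary $\gamma$, still at $T=0$ \cite{Protocol}. That calculation evaluates the diagonal ensemble of a finite ring, so the infinite-time average precedes the thermodynamic limit. The same ensemble underlies the picture of the steady state as a mixture of polarons \cite{Kick}, whose individual momentum distributions are known \cite{GLZ,GPS}. In a large cloud the order of limits is the opposite one, since the emitted excitations never return. Most recently, Sant'Ana \cite{SantAna} expressed the mean momentum at finite time and $T=0$ through Fredholm determinants, and examined its long-time structure at infinite coupling. To our knowledge, it has not been proved at any finite coupling that the momentum in the infinite gas has a limit. Nor has the steady state after injection been calculated at $T>0$.

In this Letter we solve both problems for equal masses. We first map the system into free fermions, which gives the full momentum distribution at all times. We then prove that it converges at every repulsive coupling and every temperature, and identify the limit. Finally, we obtain a closed weak-coupling formula which contains that of Ref.~\cite{BCGL} and shows that a logarithmically small temperature changes it drastically.

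{\em Problem formulation.}---We set $\hbar=k_B=m=1$ and replace the TG gas by free fermions \cite{Girardeau}. The Hamiltonian is \cite{McGuire}
\be\label{H}
\hat H=\frac{\hat P^2}{2}+\sum_j\frac{\hat p_j^2}{2}+\hat V,\quad
\hat V=2c\sum_j\delta(x_j-X),
\ee
where $X,\hat P$ refer to the impurity and $c>0$. The dimensionless coupling is $\gamma=2c/\rho$, with $\rho$ the host density.

The host is prepared in the grand-canonical state of the trap $h_\omega=(\hat k^2+\omega^2x^2)/2$, at temperature $T\ge0$ and chemical potential $\kF^2/2>0$. We represent this state by a vector $\Omega$, purifying it if $T>0$. At $t=0$ the trap is removed and the impurity is injected in a normalized, smooth, compactly supported wave packet $\phi$. Its momentum spread may be arbitrarily small.

The thermodynamic limit is $\omega\to0$ at fixed $t$. The one-body density matrix $n_\omega$ then tends strongly to $n=n(\hat k)$, where $n(k)=[e^{(k^2-\kF^2)/2T}+1]^{-1}$. Let $q=(1+\hat k^2)^{1/2}$. Since $\hat k^2\le2h_\omega$, the operators $\sqrt{n_\omega}\,q$ are uniformly bounded and converge strongly. In particular, the host density is uniformly bounded.

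We seek the momentum distribution $w_p(t)$, defined by
\be\label{Cdef}
{\cal C}(a,t)=\lim_{\omega\to0}\la e^{ia\hat P}\ra_t=\int dp\,w_p(t)\,e^{ipa},
\ee
and its mean $p(t)$. It suffices to consider $a\ge0$.

{\em Kinematics.}---Collisions of equal masses only permute momenta. The system thus resembles a free Fermi gas in which the impurity is a label passed from one fermion to another. The Bethe Ansatz assigns a rapidity $\Lambda$ to this label, together with the amplitudes
\be\label{fs}
f(k)=\frac{\sqrt{2c}}{c+i(k-\Lambda)},\quad s(k)=1-\sqrt{2c}\,f(k),
\ee
where $|s|=1$. A fermion of momentum $k$ carries the label with weight $|f(k)|^2$, so the label should move with the polaron velocity $v(\Lambda)=j/\nu$, where
\be\label{nuj}
\nu=\int\frac{dk}{2\pi}\,n|f|^2,\qquad j=\int\frac{dk}{2\pi}\,k\,n|f|^2 .
\ee
The function $v$ is real analytic, and $v\simeq2\overline{k^2}/\Lambda$ at large $|\Lambda|$, where $\overline{k^2}=\int k^2n\,dk/\int n\,dk$. Hence the zeros of $\partial_\Lambda v$ are isolated.

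Without relying on this picture, we shall prove that for every $c>0$, $T\ge0$ and $\phi$ the limit \eqref{Cdef} exists, and that
\begin{gather}
\lim_{t\to\infty}{\cal C}(a,t)=\int d\Lambda\,\cW(\Lambda)\,g(\Lambda,a),\label{main1}\\
\lim_{t\to\infty}p(t)=p_\infty=\int d\Lambda\,\cW(\Lambda)\,v(\Lambda).\label{main2}
\end{gather}
The probability density $\cW$ and the characteristic function $g$ are given in Eqs.~\eqref{W}--\eqref{G} below.

{\em Bethe Ansatz, free-fermion representation.}---Let $z=c-i\Lambda$, and let $\theta_y$ project onto $x<y$. For a one-particle function $\varphi$ put $\alpha=f(\hat k)\varphi$. Then $\alpha(y)=\la r_y|\varphi\ra$, with the unit vector $r_y(x)=\sqrt{2c}\,e^{\bar z(x-y)}\theta(y-x)$, and
\be\label{io}
\partial_y\alpha=-z\alpha+\sqrt{2c}\,\varphi,\qquad s\varphi=\varphi-\sqrt{2c}\,\alpha .
\ee
These are the input-output equations of a resonant level \cite{GC}, with $y$ in the role of time. For complex $\Lambda$ as well, they imply
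\be\label{flux}
\partial_y|\alpha|^2=|\varphi|^2-|s\varphi|^2-2|\alpha|^2\,{\rm Im}\,\Lambda .
\ee
For real $\Lambda$ the map
\be\label{u}
u_y\varphi=\alpha(y)\oplus A_y\varphi,\qquad A_y=1+\theta_y(s-1),
\ee
is therefore an isometry from $L^2$ to $\mathbb C\oplus L^2$. It is unitary, because $u_yr_y=1\oplus0$ and because causality, $\theta_ys(1-\theta_y)=0$, gives $A_yA_y^\dagger=1$. The part of Eq.~\eqref{flux} linear in ${\rm Im}\,\Lambda$ gives
\be\label{du}
\partial_\Lambda u_y=iu_yb_y,\quad b_y=f^\dagger\theta_yf=\int_{-\infty}^y\!dx\,|r_x\ra\la r_x| .
\ee
Solving Eq.~\eqref{io} from $x$ to $y>x$, we find
\be\label{block}
u_yu_x^\dagger=\begin{pmatrix}e^{-z(y-x)}&\la e_2|\\-|e_1\ra&1-{\cal V}\end{pmatrix}.
\ee
Here $e_1(x_1)=\sqrt{2c}\,e^{-z(x_1-x)}$, $\bar e_2(x_1)=\sqrt{2c}\,e^{-z(y-x_1)}$ and ${\cal V}(x_1,x_2)=2c\,e^{-z(x_1-x_2)}\theta(x_1-x_2)$, all supported on $(x,y)$. By Eq.~\eqref{flux}, the operator \eqref{block} is an analytic contraction for ${\rm Im}\,\Lambda\ge0$.

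Let $\Gamma(M)$ apply $M$ to every fermion, and let $\hat\psi(r)$ annihilate the orbital $r$. The component of $\Gamma(u_y)$ in which the level is filled is $D_y=\Gamma(A_y)\hat\psi(r_y)$. A state of our system is a function $\Psi(y)$ of the impurity position, with values in the host Fock space. We define
\be\label{J}
(J\Psi)_\Lambda=\int\frac{dy}{\sqrt{2\pi}}\,D_y^\dagger\Psi(y),
\ee
a function of $\Lambda$ with values in the same Fock space. This map has three properties.

(i) {\em $J$ is an isometry.} For $y>x$, Eq.~\eqref{block} gives
\be\label{DD}
D_yD_x^\dagger=e^{-z(y-x)}\Gamma(1-{\cal V})+\hat\psi^\dagger(e_1)\Gamma(1-{\cal V})\hat\psi(e_2).
\ee
This is bounded and analytic in the upper half-plane. By Poisson's formula, the integral
\[
I_\kappa=\int d\Lambda\,\frac{\kappa^2\,\|(J\Psi)_\Lambda\|^2}{\kappa^2+(\Lambda-\lambda)^2}
\]
equals $\kappa\,{\rm Re}\int_{y>x}\la\Psi(y)|D_yD_x^\dagger|\Psi(x)\ra$ evaluated at $\Lambda=\lambda+i\kappa$. There $\|{\cal V}\|\le2c/\kappa$, and the $L^1$ norms of $e_{1,2}$ are at most $\sqrt{2c}/\kappa$. With $N$ fermions in $(x,y)$ one has $\|\Gamma(1-{\cal V})-1\|\le N\|{\cal V}\|$. Put $\varrho(y)=\sup_x\|\hat\psi(x)\Psi(y)\|$. Replacing the operator \eqref{DD} by $e^{-z(y-x)}$ then changes the matrix element by at most $4c\varrho(x)\varrho(y)/\kappa^2$. Hence
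\be\label{Poisson}
\Big|I_\kappa-\Big\la\frac{\kappa(\kappa+c)}{(\kappa+c)^2+(\hat P-\lambda)^2}\Big\ra\Big|\le\frac{2c}{\kappa}\Big(\int\!\varrho\,dy\Big)^2.
\ee
The right-hand side is finite on a dense set of states, and $\kappa\to\infty$ gives $\|J\Psi\|=\|\Psi\|$.

(ii) {\em $Je^{-i\hat Ht}=e^{-i\hat H_0t}J$, where $\hat H_0$ is the free-fermion Hamiltonian.} Let $\Phi$ be an antisymmetric Schwartz function of $X,x_1,\dots,x_N$. Within each ordering of the coordinates, $D_X\Phi$ is proportional to
\[
\prod_{j=1}^N\big[\hat p_j-\Lambda-ic\,{\rm sgn}(x_j-X)\big]\tilde\Phi .
\]
Here $\tilde\Phi$ is obtained by applying $(\hat k-\Lambda-ic)^{-1}$ to all $N+1$ variables of $\Phi$, so it is antisymmetric. This is McGuire's wave function in its determinant form \cite{Edwards,Castella}.

Near the plane $x_j=X$ it reads $[\hat p_j-\Lambda-ic\,{\rm sgn}(x_j-X)]\Xi$, with $\Xi$ odd under $x_j\leftrightarrow X$. It is thus continuous, with value $-i\partial_j\Xi$ on the plane. Its derivative $\partial_j-\partial_X$ jumps by $-4ic\,\partial_j\Xi$, which is $4c$ times that value, as Eq.~\eqref{H} requires. Therefore $\hat HJ^\dagger=J^\dagger\hat H_0$ on a core of $\hat H_0$. Exponentiating and taking adjoints proves the claim. A related contour representation was used in Ref.~\cite{GuanAndrei}.

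(iii) {\em $J\theta(y-X)=Q_yJ$.} Here $Q_y$ is the projector that keeps the part $\tau>0$ of the Fourier transform $\int d\Lambda\,e^{-i\Lambda\tau}\Gamma(u_y)\Phi_\Lambda$. Indeed, let $\Psi$ have compact support in $X<y$. By Eq.~\eqref{block}, $\Gamma(u_y)(J\Psi)_\Lambda$ is bounded and analytic in the upper half-plane. By (i) it is square integrable, so its transform vanishes for $\tau<0$. For support in $X>y$ the half-planes are interchanged.

{\em Bethe Ansatz, determinant representation.}---Let $\Phi=J(\phi\otimes\Omega)$ and $\Phi_t=e^{-i\hat H_0t}\Phi$. The state at time $t$ is $J^\dagger\Phi_t$. Let $\tilde\Omega$ be $\Omega$ with the level filled, so that $D_x^\dagger\Omega=\Gamma(u_x^\dagger)\tilde\Omega$. This state is Gaussian, with density matrix $\tn_\omega=1\oplus n_\omega$. The expectation of $\Gamma(M)$ in it is \cite{Klich}
\be\label{calD}
\cD(M)=\det\big[1+\sqrt{\tn}\,(M-1)\sqrt{\tn}\,\big],
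\ee
with $\tn_\omega$ in place of $\tn=1\oplus n$.

We let $q$ act as $1$ on the level. If $q^{-1}(M-1)q^{-1}$ is trace class, the operator in Eq.~\eqref{calD} converges in trace norm as $\omega\to0$, and so does the determinant \cite{Simon}. To check this condition we use that $1_Iq^{-1}$ is Hilbert-Schmidt (HS) for any bounded interval $I$.

The limit of $\|\Phi_\Lambda\|^2$ follows from Eq.~\eqref{DD} and the identity $\Gamma(M+|e\ra\la e'|)=\Gamma(M)+\hat\psi^\dagger(e)\Gamma(M)\hat\psi(e')$:
\begin{gather}
\cW(\Lambda)=\frac1\pi{\rm Re}\!\int_0^\infty\!\!da\!\int\! dx\,\bar\phi(x+a)\phi(x)F(\Lambda,a),\label{W}\\
F(\Lambda,a)=e^{-za}\det\big(1+\sqrt n\,L_F\sqrt n\,\big).\label{F}
\end{gather}
The kernel $L_F(x_1,x_2)$ equals $2c\,e^{z(x_2-x_1)}$ for $0<x_1<x_2<a$ and vanishes otherwise. The bound \eqref{Poisson} is uniform in $\omega$. Hence $\int\cW\,d\Lambda=1$, and $\|\Phi_\Lambda\|^2\to\cW$ in $L^1$.

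Next, let $G(\Lambda,a)$ be the limit of $\la\Omega|D_0^\dagger D_a|\Omega\ra$. We have $A_0^\dagger A_a=1-|r_0\ra\la r_0|+L_G$, where $L_G=1_{(0,a)}(s-1)$. The rank-one term is removed by the factor $\hat\psi^\dagger(r_0)$ in $D_0^\dagger$. Therefore
\begin{align}
G={}&\det\big[1+\sqrt n\,(L_G+|r_0\ra\la r_a|)\sqrt n\,\big]\nonumber\\
&-\det\big[1+\sqrt n\,L_G\sqrt n\,\big],\qquad g=G/\nu .\label{G}
\end{align}
This is the polaron one-body function of Refs.~\cite{GLZ,GPS}. It is smooth in $\Lambda$. As a Gram kernel with $G(\Lambda,0)=\nu$, it makes $g$ a characteristic function, so $|g|\le1$.

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the trace and HS norms. The operator $B_G=\sqrt nL_G\sqrt n$ is a product of two HS factors, which gives $\|B_G\|_1\le a\sqrt{2c\rho\nu}$. For small $B_G$,
\be\label{Gres}
G=\det(1+B_G)\,\la r_a|\sqrt n\,(1+B_G)^{-1}\sqrt n\,|r_0\ra .
\ee
To first order in $a$, one has ${\rm tr}\,B_G=-a\sqrt{2c}\int nf\,dk/2\pi$ and $\la r_0|nL_Gn|r_0\ra=\nu\,{\rm tr}\,B_G$. These two corrections cancel, leaving
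\be\label{gmean}
g(\Lambda,a)=1+ia\,v(\Lambda)+o(a).
\ee

We now turn to finite times. Let $E=e^{iy\hat k-it\hat k^2/2}$. Up to a translation, $u_{y+a}e^{-it\hat k^2/2}$ equals $u_aE$. The projector onto the filled level is $\frac12\sum_{\epsilon=\pm1}\epsilon\,\Gamma(\epsilon\oplus1)$. Inserting $J^\dagger\Phi_t$ in Eq.~\eqref{Cdef} gives
\begin{gather}
{\cal C}(a,t)=\lim_{\chi\to1}\int dy\int\frac{d\Lambda\,d\Lambda'}{(2\pi)^2}\,\chi(\Lambda)\chi(\Lambda')\nonumber\\
\times\int dx\,dx'\,\phi(x)\bar\phi(x')\,\cK_a,\label{exact}\\
\cK_a=\frac12\sum_{\epsilon=\pm1}\epsilon\,\cD(M),\nonumber\\
M=u'_{x'}E^\dagger u_0'^\dagger(\epsilon\oplus1)\,u_aEu_x^\dagger .\nonumber
\end{gather}
Primed operators are taken at $\Lambda'$. The cutoff $0\le\chi\le1$ is smooth and compactly supported. It causes an error of at most $2\|(1-\chi)\Phi\|$, uniformly in time. The passage $\omega\to0$ in Eq.~\eqref{exact} is justified in the next two sections.

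{\em Trace estimates.}---From now on $a$ and $\chi$ are fixed, $\Lambda,\Lambda'\in{\rm supp}\,\chi$, and $x,x'\in{\rm supp}\,\phi$. Constants $C$ do not depend on $y,t,\omega$. We put $\ell=1+t+|y|$, $U=u_0Eu_x^\dagger$ and $Y=(\epsilon\oplus1)u_au_0^\dagger$. Then $M=M_1M_2M_3$, with
\be
M_1=u'_{x'}u_x'^\dagger,\quad M_2=U'^\dagger U,\quad M_3=U^\dagger YU .
\ee
By Eq.~\eqref{du}, $\partial_\Lambda U=iU\beta$, where $\beta=u_x\Delta u_x^\dagger$ and
\begin{align}
\Delta&=f^\dagger\big[\theta(y-\hat x-\hat kt)-\theta_x\big]f\label{Delta}\\
&=\int_x^y\!dx_1|r_{x_1}\ra\la r_{x_1}|-\frac12\int_0^t\!dt_1\big\{\hat k,|r_y(t_1)\ra\la r_y(t_1)|\big\}.\nonumber
\end{align}
The second line, with $r_y(t)=e^{it\hat k^2/2}r_y$, is the continuity equation. It shows that $q^{-1}\Delta q^{-1}$ is trace class.

In momentum space the kernel of $\Delta$ has modulus $|f(k)f(k')\sin[(k-k')l/2]/\pi(k-k')|$, where $l=y-x-(k+k')t/2$. The region $|k-k'|>1$ contributes $O(1)$ to $\|\Delta\|_2^2$. In the remaining region, integration over $k-k'$ gives at most $C|l|[1+(k+k')^2]^{-2}$. The same bounds hold with $\partial_\Lambda f$, so
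\be\label{HS}
\|\beta\|_2+\|\partial_\Lambda\beta\|_2\le C\sqrt\ell .
\ee

Call $M$ admissible if $M-1$ is HS and $q^{-1}(M-1)q^{-1}$ is trace class. Products of admissible operators are admissible. By Eq.~\eqref{block}, $M_1-1$ and $Y-1$ are HS and act only on the level and on a bounded interval $I$. Thus $M_1$ is admissible.

Since $(s-1)q$ is bounded, $u_x^\dagger q^{-1}$ equals $q^{-1}$ times a bounded operator, plus a rank-one term. Also $1_Iu_0q^{-1}$ is HS. It follows that $1_IUq^{-1}$ is HS, so $M_3$ is admissible. It also follows that $q^{-1}\beta q^{-1}$ is trace class. Finally, $M_2-1$ equals $i\int_{\Lambda'}^\Lambda\beta$ plus products of two HS operators, so $M_2$ is admissible. Hence $\cD(M)$ has a thermodynamic limit.

We need three standard facts about free motion. As $\ell\to\infty$ with $y/t\to\xi\in[-\infty,\infty]$, the operator $E$ tends weakly to zero, while strongly
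\be\label{free}
E^\dagger\theta_xE\to\theta(\xi-\hat k),\qquad E\theta_xE^\dagger\to\theta(\hat k-\xi).
\ee
In particular, $EA_xE^\dagger$ tends to a unimodular function of $\hat k$.

Consider now $S={\rm tr}(\tn\beta)$. The level contributes $O(1)$. By Eq.~\eqref{Delta}, the rest is
\[
\int_x^y\!\|\sqrt nA_xr_{x_1}\|^2dx_1-{\rm Re}\!\int_0^t\!\la A_xr_y(t_1)|nA_x\hat k\,r_y(t_1)\ra dt_1 .
\]
The operator $\sqrt nA_x\hat k=\sqrt n\,\hat k+\sqrt n\,\theta_x(s-1)\hat k$ is bounded. Both integrands are therefore bounded, with all their $\Lambda$ derivatives. By Eq.~\eqref{free} they tend to $\nu$ and $j$ as $|x_1|\to\infty$ and $t_1+|y|\to\infty$, respectively. Consequently
\be\label{S}
S=\nu(\Lambda)\,[y-v(\Lambda)t]+o(\ell),\qquad\partial_\Lambda^mS=O(\ell).
\ee
By the bound with $m=2$, this asymptotic form may be differentiated once in $\Lambda$. Note that $S$ depends on $x,y$ only through $y-x$. Changing $y$ by $O(1)$ changes $S$ and $\partial_\Lambda S$ by $O(1)$, because $\|b_{y+a}-b_y\|_1=a$, with a similar bound on its derivative.

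{\em Asymptotic analysis, localization.}---Let $\Theta=\Gamma(U)\tilde\Omega$ and $\nabla=\partial_\Lambda-iS$. Let $\hat B$ be the second quantization of $\beta$, minus $S$. Then
\[
\nabla\Theta=i\Gamma(U)\hat B\tilde\Omega,\quad
\nabla^2\Theta=\Gamma(U)(i\partial_\Lambda\hat B-\hat B^2)\tilde\Omega .
\]
The means of $\hat B$ and $\partial_\Lambda\hat B$ vanish as $\omega\to0$. By Wick's theorem, the second and fourth central moments of $\hat B$ are at most $\|\beta\|_2^2$ and $C\|\beta\|_2^4$, and likewise for $\partial_\Lambda\hat B$. Thus $\|\nabla^m\Theta\|\le C\ell^{m/2}$ for $m\le2$. This holds once $\omega$ is small enough for the given $t$ and a bounded range of $y$. It remains true with $u_a$ in place of $u_0$ in $U$.

Let $\zeta(\Lambda)$ be supported in ${\rm supp}\,\chi$ and obey $|\partial_\Lambda^m\zeta|\le C\ell^{m/2}$ for $m\le2$. Suppose that $|S-\tau|\ge\sqrt\ell$ on its support. Two integrations by parts against the phase $\int(S-\tau)d\Lambda$ give
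\be\label{ibp}
\Big\|\int d\Lambda\,\zeta\,e^{-i\Lambda\tau}\Theta\Big\|\le C\ell\int_{{\rm supp}\,\zeta}\frac{d\Lambda}{(S-\tau)^2}.
\ee

Fix $v_*>\max_{{\rm supp}\,\chi}|v|$. For $y\ge v_*t$ and large $\ell$, Eq.~\eqref{S} gives $S\ge\ell/C$. Property (iii) and Eq.~\eqref{ibp} then yield
\be\label{tail}
\|\theta(X-y)J^\dagger\chi\Phi_t\|^2\le\int_{-\infty}^0\frac{C\ell^2d\tau}{(\ell-\tau)^4}\le\frac C\ell .
\ee
The same holds for the left tail. At fixed $t$, the $y$ integral in Eq.~\eqref{exact} can thus be truncated uniformly as $\omega\to0$. What remains is a bounded integrand on a compact domain. This proves that the limit \eqref{Cdef} exists and is given by Eq.~\eqref{exact}. The formula is invariant under translations of $\phi$.

For the long-time limit we choose $\chi$ supported in finitely many disjoint closed intervals on which $\partial_\Lambda v\ne0$. The norm $\|(1-\chi)\Phi\|$ can still be made arbitrarily small. Since $J$ is an isometry,
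\be\label{diff}
\la e^{ia\hat P}\ra_t-\la\Phi|g|\Phi\ra=\big\la J^\dagger\Phi_t\big|\,(e^{ia\hat P}J^\dagger-J^\dagger g)\Phi_t\big\ra .
\ee
Also, $\la\Phi|g|\Phi\ra\to\int\cW g\,d\Lambda$ as $\omega\to0$. We must show that the right-hand side of Eq.~\eqref{diff} vanishes at long times. We replace $\Phi$ by $\chi\Phi$ in it and, by Eq.~\eqref{tail}, keep only $|y|\le v_*t$.

By Eq.~\eqref{S}, wherever $|S|/t$ is small on one of the intervals, $\partial_\Lambda S/t$ has a fixed sign and is bounded away from zero. The set $|S|\le\sigma$ within each interval therefore has diameter at most $C\sigma/t$, and
\[
\int_{|S|\ge\sigma}S^{-2}d\Lambda\le C/\sigma t .
\]

Take a large constant $R$. In each rapidity integral insert a smooth function of $S/R\sqrt t$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. By Eq.~\eqref{ibp} with $\tau=0$, each discarded vector has norm at most $C/R\sqrt t$ at every $y$. Its total norm is at most $C/R$.

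The retained part is an integral like \eqref{exact}, with $\cK_a$ replaced by $\cK_a-g(\Lambda,a)\cK_0$. Now $y$ ranges over a length $2v_*t$, while $\Lambda$ and $\Lambda'$ each range over a set of measure $CR/\sqrt t$. The volume of the domain is thus at most $CR^2$, at all times. It remains to prove that on this domain, uniformly,
\be\label{goal}
\cK_a-g(\Lambda,a)\,\cK_0\to0\qquad(t\to\infty).
\ee

{\em Asymptotic analysis, dephasing.}---By compactness it suffices to prove Eq.~\eqref{goal} along sequences on which $\Lambda,\Lambda',x,x'$ and $y/t$ converge. There are two cases.

Suppose first that $\Lambda$ and $\Lambda'$ lie in the same interval. Then $|\Lambda-\Lambda'|\le CR/\sqrt t$. Hence $\|M_2-1\|\to0$, while $\|M_2-1\|_2\le CR$ by Eq.~\eqref{HS}.

For unitary $M$ the operator in Eq.~\eqref{calD} is a contraction. The determinants of two contractions differ by at most their trace distance. To see this, differentiate along the segment joining them and use that the adjugate of a contraction has norm at most one. It follows that
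\begin{multline*}
|\cD(M)-\cD(M_1M_2)\cD(M_3)|\\
\le\|(M_1M_2-1)(1-\tn)U^\dagger(Y-1)\|_1 .
\end{multline*}
The right-hand side tends to zero. Indeed, $M_1M_2-1$ is bounded in HS norm, so the HS operator $Y-1$ may be approximated by one of finite rank. On its range $U^\dagger$ tends weakly to zero, while $M_1M_2-1$ tends in norm to a compact operator.

Next write $u_0^\dagger(\epsilon\oplus1)u_a=1+Z$. Here $Z$ is HS and $q^{-1}Zq^{-1}$ is trace class. Conjugation by $1\oplus E$ gives $\cD(M_3)=\det(1+{\cal X}Z{\cal X}^\dagger)$, with
\[
{\cal X}\varphi=\la Er_x|\varphi\ra\oplus\sqrt n\,EA_xE^\dagger\varphi .
\]
The first component drops out in the limit, since $Er_x$ tends weakly to zero. By Eq.~\eqref{free}, $\sqrt nEA_xE^\dagger q$ converges strongly to $\sqrt n\,q$ times a unimodular function of $\hat k$. Therefore $\cD(M_3)\to\det(1+\sqrt nZ\sqrt n)$. Summing over $\epsilon$, we obtain
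\be
\cK_a=\cD(M_1M_2)\,G(\Lambda,a)+o(1).
\ee
The prefactor is bounded and independent of $a$. Since $G(\Lambda,a)=gG(\Lambda,0)$, Eq.~\eqref{goal} follows.

Suppose now that $\Lambda$ and $\Lambda'$ lie in different intervals, so that their limits differ. This case does occur, because distinct polarons can have equal velocities and never separate. We show that they lose coherence nevertheless.

Let ${\cal T}=\sqrt{1-\tn}\,(M-1)\sqrt{\tn}$. Unitarity of $M$ gives
\be\label{OC}
|\cD(M)|^2=\det(1-{\cal T}^\dagger{\cal T})\le e^{-\|{\cal T}\|_2^2}.
\ee
By Eq.~\eqref{free}, $M$ converges strongly to
\[
M_\infty=u'_{x'}\big[1+\theta(\xi-\hat k)(\bar s's-1)\big]u_x^\dagger .
\]
The HS norm is lower semicontinuous. It is therefore enough to show that the corresponding operator ${\cal T}_\infty$ is not compact.

Apply it to the packets $L^{-1/2}e^{ik_0x_1}\varphi(x_1/L)$ with $k_0\ne\xi$, which tend weakly to zero as $L\to\infty$. In this limit $s$ and $s'$ become their values at $k_0$, and these values differ. Then $M_\infty-1$ acts on $\varphi$ as $(s'\bar s-1)\theta(-x_1)$ if $k_0>\xi$, and as $(\bar s's-1)\theta(x_1)$ if $k_0<\xi$.

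For $T>0$, the Fermi factors become the number $\sqrt{n(k_0)[1-n(k_0)]}>0$. For $T=0$, choose $k_0\ne\xi$ to be one of $\pm\kF$. The Fermi factors then become the complementary projectors $\theta(\pm\hat k)$, and a half-line projector has nonzero matrix elements between them. In both cases the limiting operator on $\varphi$ is nonzero, so ${\cal T}_\infty$ is not compact. At $T=0$ this is Anderson's orthogonality catastrophe \cite{Anderson}.

Thus $\cK_a$ and $\cK_0$ both tend to zero, and Eq.~\eqref{goal} holds. Taking $\omega\to0$, $t\to\infty$, $R\to\infty$ and $\chi\to1$, in this order, proves Eq.~\eqref{main1}.

{\em Energy bound.}---To pass to the mean momentum we need a bound on $\la\hat P^2\ra$ that is uniform in time. We use the pseudoconformal identity \cite{GV}. Let
\[
\hat K(t)=\hat H+\omega^2\Big[\frac12\sum(x_j-t\hat p_j)^2+t^2\hat V\Big],
\]
where the sum includes the impurity. Put $\hat{\cal G}=\frac12\sum\{x_j,\hat p_j\}$. The virial identities $\partial_t\la\sum x_j^2\ra=2\la\hat{\cal G}\ra$ and $\partial_t\la\hat{\cal G}\ra=\la2\hat H-\hat V\ra$ give $\partial_t\la\hat K(t)\ra=\omega^2t\la\hat V\ra$.

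The host part of $\hat K(t)$ is unitarily equivalent to the trap Hamiltonian. By the Gibbs variational principle, its mean grows by at least $T$ times the change of the host entropy. By subadditivity, that change is at least $\Sigma(0)-\Sigma(t)$, where $\Sigma$ is the entropy of the impurity. Let $\cE=\la\hat P^2/2+\hat V\ra$, and let $\cE_*$ be its supremum on $[0,t]$. For $t_1\le t$ we obtain
\begin{multline}\label{energy}
\cE(t_1)\le\cE(0)+T[\Sigma(t_1)-\Sigma(0)]\\
+\tfrac12\omega^2\big(\la X^2\ra_0+t^2\cE_*\big).
\end{multline}

Apply this to the uniform mixture of translates of $\phi$ by distances up to $1+t$. By translation invariance of Eq.~\eqref{exact}, this mixture has the same ${\cal C}(a,t)$ as $\phi$. Its density matrix is at most $(\int|\phi|dx)^2/2(1+t)$, so $\Sigma(0)\ge\ln[(1+t)/C]$.

At given uncertainties the entropy is largest for a thermal oscillator state, so $\Sigma\le\ln(e\,\Delta X\Delta P)$. Here $\Delta P\le\sqrt{2\cE_*}$ and $\Delta X\le C(1+t)+t\sqrt{2\cE_*}$. For small $\omega$, Eq.~\eqref{energy} therefore implies
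\[
\cE_*/2\le C+T\ln[C(1+\cE_*)],
\]
so $\cE_*$ is bounded independently of $t$. Thus $w_p(t)$ is a probability distribution, and
\be\label{second}
\sup_t\int dp\,p^2w_p(t)\le C .
\ee
For given $\phi$, the constant is uniform for bounded $c$ and $T$.

By Eq.~\eqref{main1} and L\'evy's theorem, $w_p(t)$ converges weakly to a mixture of the distributions with characteristic functions $g$. By Eq.~\eqref{second} its mean converges too. Equation \eqref{gmean} identifies the limit and proves Eq.~\eqref{main2}. We also obtain $\int\cW v^2d\Lambda\le C$.

{\em Weak coupling.}---Let $\gamma\to0$ at bounded $T$, in such a way that
\be\label{pstar}
\sqrt{\kF^2+2T\ln(1/\gamma)}\to p_*\in[\kF,\infty].
\ee
By Eq.~\eqref{Poisson}, $\cW$ tends weakly to the initial momentum distribution, so $\Lambda$ becomes the initial momentum $p_0$. By Eq.~\eqref{Gres}, $g$ differs by $O(a\sqrt c)$ from the characteristic function of the normalized weight $n(k)/[(k-\Lambda)^2+c^2]$.

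The ratio $n(k)/c$ diverges for $|k|<p_*$ and vanishes for $|k|>p_*$. For $|\Lambda|<p_*$, the peak at $k=\Lambda$ has weight at least $n(|\Lambda|+c)/c$. It dominates the region at any fixed distance from $\Lambda$, whose weight and first moment stay bounded. The final momentum is then $p_0$.

For $|\Lambda|>p_*$, the weight of a small neighborhood of $\Lambda$ vanishes. In this case $p_*$ is finite, so $T\to0$ and only the Fermi sea contributes:
\be\label{wweak}
w^\infty_{p_0\to p}=\frac{p_0^2-\kF^2}{2\kF}\,\frac{\theta(\kF-|p|)}{(p-p_0)^2},\quad|p_0|>p_* .
\ee
Both limits are locally uniform away from $\pm p_*$. The bound on $\int\cW v^2d\Lambda$ then permits integration over $\Lambda$. We arrive at
\be\label{pweak}
p_\infty=p_0-\theta(|p_0|-p_*)\,\frac{p_0^2-\kF^2}{2\kF}\ln\frac{p_0+\kF}{p_0-\kF},
\ee
to be averaged over the initial distribution of $p_0$.

{\em Fast impurity.}---Replace $\phi$ by $e^{ip_0x}\phi$ and let $p_0\to\infty$ at fixed $c$ and $T$. By Eq.~\eqref{Poisson}, the weight of $\cW$ outside $|\Lambda-p_0|<\delta p_0$ is at most $C/\delta p_0$. For $|\Lambda|>\Lambda_0$ we have $|v|\le C/\Lambda_0$. For $|\Lambda|\le\Lambda_0$, one integration by parts in Eq.~\eqref{W} gives $\cW=o(1/p_0)$, because the boundary term is imaginary. Sending $p_0\to\infty$, then $\Lambda_0\to\infty$ and $\delta\to0$, we find
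\be\label{fast}
p_\infty=\frac{2\overline{k^2}}{p_0}\,[1+o(1)].
\ee
A fast impurity thus keeps a nonzero mean momentum at every finite repulsion and every temperature.

{\em Discussion and outlook.}---At $T=0$, Eq.~\eqref{F} is the Schur complement form of the bordered determinant of Ref.~\cite{Protocol}. The end velocity found there, including its tail $2\kF^2/3p_0$, is therefore the true long-time limit in the infinite gas. Quantum flutter is a transient at every coupling. For $p_*=\kF$, Eqs.~\eqref{pweak} and \eqref{wweak} reduce to the results of Refs.~\cite{BCGL} and \cite{Gamayun14}.

Equation \eqref{pweak} also shows how fragile these zero-temperature results are. A temperature of order $\kF^2/\ln(1/\gamma)$ moves the threshold by an amount of order $\kF$ and turns it into a jump. At any fixed $T>0$ one has $p_*=\infty$, so that $p_\infty\to p_0$ as $\gamma\to0$, although the limit $t\to\infty$ has been taken first. At weak coupling, heating the gas therefore increases the momentum that a supersonic impurity keeps.

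This effect has a simple reading in terms of the comoving impurity-hole pair of Ref.~\cite{BCGL}. A thermal fermion with momentum within $c$ of $p_0$ can fill the hole and restore the initial momentum of the impurity. That process dominates once $n(p_0)\gg\gamma$. It relies on integrability, as does the ideal finite-temperature mobility of the lattice version of the model \cite{CZP}.

Our results are restricted to equal masses and repulsion, and the proof gives no rate of convergence. Equation \eqref{exact} is a starting point for finding the decay law of the flutter, whose thermal damping should be controlled by the bound \eqref{OC}. Unequal masses, for which the map \eqref{J} no longer gives free dynamics, require a different method.

\end{document}
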